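\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cZ{\mathcal{Z}}
\def\e{\mathrm{e}}
\def\x{\mathbf{x}}
\def\wh{\widehat}

\begin{document}
\title{Difference Sets and Polynomials of Unequal Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_1,\dots,h_\ell$, with $\ell\geq2$, be intersective polynomials of smallest degree $j\geq 2$ and largest degree $k$. We prove that a subset of $\{1,\dots,N\}$ in which no nonzero difference is a sum $h_1(n_1)+\cdots+h_\ell(n_\ell)$ of nonzero values has $O(N^{1-c(j)/k})$ elements, and that the order $1/k$ of the saving is optimal. For certain sums of two powers we find the exact exponent. For every even $k\geq4$, the largest subset with no difference $n^2+m^k$, $n,m\geq1$, has size $N^{1-1/k+o(1)}$. The same holds for $n^j+m^k$ when $j$ is even and $k$ is a sufficiently large multiple of $j$.
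\end{abstract}
\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Background}
Write $[1,N]=\{1,\dots,N\}$ and $\N=\{1,2,\dots\}$. Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark} proved that a subset of $[1,N]$ without square differences has $o(N)$ elements. By work of Kamae and Mend\`es France \cite{KMF}, the squares may be replaced by the values of any \textit{intersective} polynomial, meaning a nonzero $h\in\Z[x]$ with a root modulo every natural number.

Lyall and Rice \cite{LR} studied sums $H=h_1(n_1)+\cdots+h_\ell(n_\ell)$ of intersective polynomials. As in their theorem, call $A$ \textit{$H$-free} if no two distinct elements of $A$ differ by such a sum with all $n_i\in\N$ and all $h_i(n_i)\neq0$. Let $\cD(H,N)$ be the largest size of an $H$-free subset of $[1,N]$. Theorem 1.1 of \cite{LR} bounds $\cD(H,N)/N$ by a quantity ranging from a negative power of $\log N$ to $e^{-c\sqrt{\log N}}$, according to the degrees and sparsity of the $h_i$. For its leading example $n^j+m^k$ the bound is $e^{-(\log N)^\mu}$ with $\mu=\mu(j,k)>0$.

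\subsection{Improvements and extensions}
Rice \cite{Rice} obtained a bound of this last shape for every sum of two intersective polynomials, and Doyle and Rice \cite{DR} treated many nondiagonal polynomials. For one polynomial, work of Bloom and Maynard \cite{BM} and Arala \cite{Arala} was followed by the density bound $e^{-c\sqrt{\log N}}$ of Green and Sawhney \cite{GS} for squares, which was extended with a small loss in \cite{Ad}. Power savings were then obtained by OpenAI, first for squares \cite{OA1} and then in general.

\begin{theoremA}[{\cite[Theorem 1.1]{OA2}}]
For each $j\geq2$ there is $\gamma_j\in(0,1)$ with the following property. If $h$ is intersective of degree $j$ with positive leading coefficient, and $A\subseteq[1,N]$ satisfies $(A-A)\cap h(\N)\subseteq\{0\}$, then $|A|\ll_hN^{1-\gamma_j}$.
\end{theoremA}

Setting $n=m$ gives $\cD(n^j+m^k,N)\ll N^{1-\gamma_k}$ for $j\leq k$. However, the exponent supplied by that method is extremely small even for squares, and it decays very rapidly with the degree.

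\subsection{Main results}
Our first theorem shows that, as soon as there are two summands, the saving is inversely proportional to the largest degree.

\begin{theorem}\label{main1}
For each $j\geq2$ there is $c(j)>0$ such that the following holds. If $\ell\geq2$ and $h_1,\dots,h_\ell$ are intersective, with smallest degree $j$ and largest degree $k$, then
$$\cD\big(h_1(n_1)+\cdots+h_\ell(n_\ell),N\big)\ll_{h_1,\dots,h_\ell}N^{1-c(j)/k}.$$
\end{theorem}

If some $h_i$ is linear, all large multiples of its leading coefficient are forbidden and $\cD$ is bounded. So this covers every nontrivial case of \cite[Theorem 1.1]{LR} with $\ell\geq2$. Our second theorem gives the exact exponent.

\begin{theorem}\label{main2}
\textnormal{(i)} For every even $k\geq4$,
$$N^{1-1/k}\ll_k\cD(n^2+m^k,N)\ll_{k,\epsilon}N^{1-1/k+\epsilon}\quad\text{for all }\epsilon>0.$$
\textnormal{(ii)} Let $j\geq2$ and $b\in\N$. If $k\geq k_0(j,b)$ is a multiple of $j$, then $\cD(n^j+bm^k,N)\leq N^{1-1/k+o(1)}$. The exponent is exact whenever $j$ is even or $x^j+b$ is irreducible.
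\end{theorem}

\noindent\textit{Remark on the inputs.} The proof of Theorem \ref{main1} applies Theorem A once, in degree $j$, and gives $c(j)=4^{-j-1}\gamma_j/(160j)$. The proof of Theorem \ref{main2} uses only classical estimates.

\subsection{Some special cases}
The largest subset of $[1,N]$ with no difference $n^2+m^4$ has size $N^{3/4+o(1)}$. By comparison, Krachun \cite{Kr} has constructed sets of size $N^{0.7527}$ with no square difference. The exponent for $n^2+m^6$ is $5/6$, and that for $n^3+2m^k$ is $1-1/k$ for all large multiples $k$ of $3$. By Theorem \ref{main1}, if one of $\ell\geq2$ summands is quadratic, the density is $O(N^{-c/k})$ with $c$ absolute, whatever the other summands are.

\subsection{Motivation for the exponent from Gauss sum estimates}
In $n^j+m^k\leq N$ the variable $m$ has only $M=N^{1/k}$ values. At a rational with moderately large prime denominator $q$, the normalized Weyl sum in $n$ is $O(q^{-1/2})$, and the one in $m$ differs from a complete sum by $O(q^{1/2+\epsilon}/M)$. The powers of $q$ cancel, leaving an error of about $1/M$. Above density $1/M$, therefore, only local obstructions should matter.

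There are infinitely many of these. If $k$ is even, a prime $p\equiv3\pmod4$ divides $n^2+m^k$ only when it divides $m$. A set can thus give up a factor $p$ in density to cut the number of usable $m$ by a factor $p$. The content of Theorem \ref{main2} is that no combination of primes gives an essentially better rate of exchange.

\subsection{Lower bounds and conjectures}
Part (b) below shows that the order $1/k$ in Theorem \ref{main1} is optimal for all $j$ and $\ell$. Part (c) shows that $c(j)$ must depend on $j$, so the exponent $1-1/k$ does not extend to all intersective pairs. These constructions use ideas of Ruzsa \cite{Ruz} and Younis \cite{You}.

\begin{proposition}\label{lower}
\begin{enumerate}[\upshape(a)]
\item If $j\mid k$, and $j$ is even or $x^j+b$ is irreducible, then $\cD(n^j+bm^k,N)\gg N^{1-1/k}$.
\item Given $j,\ell\geq2$, there is $C$ such that for every $k>C$ some $H$ as in Theorem \ref{main1} has $\cD(H,N)\gg N^{1-C/k}$.
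\item If $p=j+1$ is prime and $k>j$, then $H=n^j+pm^j(1+pm^{k-j})$ has $\cD(H,N)\gg N^{1-\log9/(k\log p)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Chebotarev's theorem, applied to $x^2+b$ or $x^j+b$, gives a prime $p\in(N^{1/k},2N^{1/k}]$ modulo which $-b$ is not a $j$th power. If $p\mid n^j+bm^k$, then $p\mid m$ and so $m^k>N$. Take the multiples of $p$.

(b) Choose a prime $p\equiv1\pmod j$, $p>\ell$, modulo which $1,\dots,\ell-1$ are all $j$th powers. Choose $a\in\N$ with $-a$ not a $j$th power modulo $p$. Put $C=p-1$, $h_1=x^j$, and $h_i=ax^C(1+px^{k-C})$ for $i\geq2$. If $v=\min_{i\geq2}v_p(n_i)$, then $p^{-Cv}\sum_{i\geq2}h_i(n_i)\equiv sa\pmod p$ with $1\leq s<\ell$. Hence $v_p(H)\leq Cv$, while $H\leq N$ forces $p^{kv}\leq N$. Take the multiples of the least power of $p$ exceeding $N^{C/k}$.

(c) Let $t=\lfloor k^{-1}\log_pN\rfloor$. The lowest nonzero base $p$ digit of a value $H\leq N$ equals $1$, and lies in a position $v\leq jt+1$ with $v\equiv0$ or $1\pmod j$. Take the integers whose digits in these $2t+2$ positions belong to $\{0,2,\dots,p-3\}$. They have density $\gg9^{-t}$.
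\end{proof}

We expect Theorem \ref{main2}(i) to hold for $k=2$ as well, which would make the bound $N^{1/2}$ of Younis \cite{You} sharp. We also expect the upper bound in (ii) to hold without the hypothesis $j\mid k$. We have proved neither statement, and we do not improve Theorem A for a single polynomial.

\section{Preliminaries}

\subsection{Fourier analysis and notation}
Write $\e(x)=e^{2\pi ix}$ and $\wh F(\alpha)=\sum_xF(x)\e(-\alpha x)$. A frequency $\xi\in\mathbb{Q}/\Z$ has denominator $q(\xi)$ and splits as $\sum_p\xi_p$, with $q(\xi_p)$ a power of $p$. For a measure $\sigma$ on $\Z_p$ or $\prod_p\Z_p$, put $\wh\sigma(\xi)=\int\e(-\xi t)\,d\sigma(t)$. We identify a measure with its density when it has one. The number of distinct prime factors of $q$ is $\omega(q)$.

The notation $X\lesssim Y$ means $|X|\leq N^{o(1)}Y$, uniformly in all varying objects. For real symmetric kernels, $K\succeq K'$ means that $K-K'$ is positive semidefinite. By the Schur product theorem, such inequalities between positive semidefinite kernels may be multiplied pointwise.

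\subsection{Standard estimates}
Besides the Weil bound and the large sieve \cite{IK}, we use the following facts. If a real polynomial $f$ of degree $j\geq2$ has leading coefficient $a\alpha$, where $a\in\N$, $|\alpha-\xi|\leq q^{-2}$ and $q=q(\xi)$, then Weyl's inequality (see \cite[Appendix A]{LR}) gives
\begin{equation}\label{weyl}
\sum_{n\leq y}\e(f(n))\ll y(ayq)^\epsilon\big(a(q^{-1}+y^{-1}+qy^{-j})\big)^{2^{-j}}.
\end{equation}
If $f\in\Z[x]$ has degree $j$ and leading coefficient coprime to $q$, then the mean of $\e(f(n)/q)$ is $O_{j,\epsilon}(q^{-1/j+\epsilon})$. This is Hua's bound \cite[Theorem 7.1]{V}. Finally, if $S_k(\xi)$ is the mean of $\e(-\xi n^k)$ over a period, then \cite[Theorem 4.1]{V} states that
\begin{equation}\label{vau}
\sum_{n\leq y}\e(-(\xi+\beta)n^k)=S_k(\xi)\int_0^y\e(-\beta x^k)\,dx+O\big(q(\xi)^{1/2+\epsilon}(1+y^k|\beta|)^{1/2}\big).
\end{equation}

By Hensel's lemma, $1+pk^2\Z_p$ consists of $k$th powers of units. Let $U_k(\xi)$ be the mean of $\e(-\xi x^k)$ over $\Z_p^\times$, where $q(\xi)=p^v$. Then
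\begin{equation}\label{units}
U_k(\xi)\ll_kp^{-v/2},\qquad U_k(\xi)=0\quad\text{if }v>2v_p(k)+1.
\end{equation}

\section{The Shifting Method: Theorem \ref{main1}}

We may assume that $h_1$ has degree $j$ and, after changing all signs, a positive leading coefficient. Constants in this section may depend on the $h_i$, and $N$ is large. Fix $C_0\in\N$ so that each $h_i(x+C_0)$ has all its coefficients nonzero and of one sign. Fix an integer $C_1$ exceeding $2k$ and the absolute values of the leading coefficients. Put
$$M=\lfloor N^{1/(2k)}\rfloor,\qquad P=M^{1/10},\qquad Y=P^{4^{-j-1}}.$$
We shift by a popular difference in order to give $h_1$ a simple root, and then use a positivity argument of the type introduced in \cite{KMF}.

\begin{lemma}\label{kernel}
Let $n_0>C_0$, $g(x)=h_1(n_0+x)-h_1(n_0)$ and $\Delta=C_1!\,g'(0)$. If $\Delta\leq Y$, there is a finitely supported $\Phi:\N\to\R$, supported on numbers $g(n)+\sum_{i\geq2}h_i(n_i)$ with $n\geq1$ and $n_i>C_0$, such that
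$$\Re\wh\Phi(\alpha)\geq1/4\quad\text{for }|\alpha|\leq1/(100N),\qquad\Re\wh\Phi(\alpha)\geq-O(\Delta Y^{-1/(2j)})\quad\text{for all }\alpha.$$
\end{lemma}

\subsection*{Proof that Lemma \ref{kernel} implies Theorem \ref{main1}}
Let $A$ be $H$-free with $|A|=\delta N$, and put $L=\lceil C\delta^{-1/\gamma_j}\rceil$ with $C$ large. It suffices to show that $L\gg Y^{1/(8j)}$, so assume $jC_1!L\leq Y$.

Cut $[1,N]$ into intervals of length $L$. At least $\delta N/(2L)$ of them contain $\delta L/4$ or more elements of $A$. By Theorem A for $h_1(x+C_0)$, each of these contains a difference $h_1(n_0)\leq L$ with $n_0>C_0$. For some $n_0$, therefore, $A'=A\cap(A-h_1(n_0))$ has size $\gg\delta N/L^2\geq N/L^3$. Also $g'(0)\leq jL$.

A difference $t$ of $A'$ in the support of $\Phi$ would give the forbidden difference $t+h_1(n_0)$ in $A$. Hence
$$0=\int_0^1|\wh{1_{A'}}(\alpha)|^2\,\Re\wh\Phi(\alpha)\,d\alpha\geq c|A'|^2/N-O(LY^{-1/(2j)}|A'|),$$
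and $L^4\gg Y^{1/(2j)}$ follows. \qed

\subsection*{Proof of Lemma \ref{kernel}}
Put $f_1(x)=g(\Delta^2x)$. For $i\geq2$ put $f_i(x)=h_i(r_i+\Delta^3x)$, where $C_0<r_i\leq C_0+\Delta^3$ and $\Delta^3\mid h_i(r_i)$. Let $f(\x)=\sum f_i(x_i)$, and let $\sigma_p$ be the image under $f$ of Haar measure on $\Z_p^\ell$.

If $p\mid\Delta$, then $f_1(x)/(\Delta^2g'(0))\equiv x\pmod p$ as polynomials. So $\sigma_p$ is the uniform measure on $\Delta^2g'(0)\Z_p$. Its Fourier coefficients are $0$ or $1$, and vanish unless the denominator divides $\Delta^3$.

If $p\nmid\Delta$, let $E_p$ be the set of residues in $\F_p$ that are not of the form $f(\x)$ with $f_1'(x_1)\neq0$. Taking $x_1=0$ and roots of the other $f_i$ shows that $0\notin E_p$. Since $\ell\geq2$, the Weil bound shows that the law of $f(\x)$, given $f_1'(x_1)\neq0$, has nontrivial Fourier coefficients $O(1/p)$. Parseval's identity then bounds $|E_p|$ by a constant $C_2$. Let $\tau_p$ be the probability measure on $\F_p$ proportional to
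$$1-1_{E_p\cup-E_p}+2C_21_{\{0\}}.$$
Its nontrivial Fourier coefficients lie in $[0,4C_2/p]$. Choose a density $\varpi_p\geq0$ of mean $1$ on $\F_p^\ell$, supported where $f_1'(x_1)\neq0$, whose image under $f$ is $\tau_p$. By Hensel's lemma, the same relation holds between the uniform lifts of $\varpi_p$ and $\tau_p$ to $\Z_p^\ell$ and $\Z_p$.

As in \cite{OA2}, we combine the local densities by a truncated divisor sum. Let $\varpi=\sum_r\prod_{p\mid r}(\varpi_p-1)$, over squarefree $r\leq Y$ coprime to $\Delta$. Define $\Phi$ by
$$\wh\Phi(\alpha)=\frac1{NM^{\ell-1}}\sum_{\x}\varpi(\x)f_1'(x_1)\Big(1-\frac{f_1(x_1)}N\Big)\e(-\alpha f(\x)),$$
where $\x\in\N^\ell$ satisfies $N^{3/4}\leq f_1(x_1)\leq N$ and $x_2,\dots,x_\ell\leq M$. We have $f_i(x_i)\ll N^{2/3}$ for $i\geq2$, so the support is as claimed. Since $n_0\ll\Delta$, the upper limit for $x_1$ is $X\asymp N^{1/j}/\Delta^2$, and $X\geq M$. The weight $N^{-1}f_1'(1-f_1/N)$ has supremum and total variation $O(1/X)$.

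Write $\alpha=\xi+\beta$ with $q=q(\xi)\leq N/P$ and $|\beta|\leq P/(qN)$. The $r$th term of $\varpi$ has mean absolute value at most $2^{\omega(r)}\leq Y$. If $q>P$, fix $x_2,\dots,x_\ell$ and the class of $x_1$ modulo $r$. Then \eqref{weyl}, with $a\ll Y^{3j}$, and partial summation give
$$\wh\Phi(\alpha)\ll N^{o(1)}Y^2(Y^{6j}/P)^{2^{-j}}\ll1/Y.$$
If $q\leq P$, splitting into classes modulo $qr$ gives
$$\wh\Phi(\alpha)=\mathfrak{g}(\xi)\int_0^1(1-y)\e(-\beta Ny)\,dy+O(Y^3P^2/M),$$
where the error is $O(1/Y)$ and, with $r$ restricted as above,
$$\mathfrak{g}(\xi)=\sum_{r\mid q}\ \prod_{p\mid r}(\wh\tau_p-\wh\sigma_p)(\xi_p)\prod_{p\nmid r}\wh\sigma_p(\xi_p).$$
For $q\leq Y$ the sum is complete, so $\mathfrak{g}(\xi)=\prod_{p\nmid\Delta}\wh\tau_p(\xi_p)\prod_{p\mid\Delta}\wh\sigma_p(\xi_p)\geq0$, and $\mathfrak{g}(0)=1$. For $q>Y$, Hua's bound gives $\mathfrak{g}(\xi)\ll(q/\Delta^3)^{-1/(2j)}\leq\Delta Y^{-1/(2j)}$. The real part of the integral is a Fej\'er kernel. It is nonnegative, and exceeds $1/3$ for $|\beta|\leq1/(100N)$. \qed

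\section{The Reflection Method: Theorem \ref{main2}}\label{refl}

From now on $H=n^j+bm^k$ is as in either part of Theorem \ref{main2}. In particular $j\mid k$ and $k\geq4$. By Proposition \ref{lower}, only the upper bound remains.

\subsection{Overview of the argument}
A nearly extremal set that is too large cannot concentrate in residue classes. The circle method then reduces the problem to finding, in an averaged sense, two elements whose difference is locally a value of $H$. We do this in two phases.

\begin{quotation}
\noindent\textbf{Phase 1.} We fix the behavior at the small primes and the real place. A seminorm indexed by a cube then selects pieces of the set containing many pairs that are suitable at all large primes.

\noindent\textbf{Phase 2.} A positive semidefinite kernel exchanges partners between two such pairs. This gives a matrix that counts suitable pairs drawn from two pieces, and we test it against a kernel for the small primes and the real place.
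\end{quotation}

The idea of applying a reflection positive seminorm to a signed Fourier lift, and removing its exceptional part by inclusion--exclusion, comes from \cite{OA1}. See \cite{CL} for earlier norms of this kind. Our weights and the second phase are designed to lose nothing in the exponent. The selection of pieces is modeled on the theory of spread families \cite{ALWZ,KZ}.

\subsection{An extremal set}
Define $\kappa$ by $1-\kappa=\limsup\log\cD(H,N)/\log N$, and suppose for a contradiction that
$$\eta=1-k\kappa>0.$$
Let $N\to\infty$ along a sequence carrying $H$-free sets $A\subseteq[1,N]$ with $|A|=N^{1-\kappa+o(1)}$. Since $d^kH(n,m)=H(d^{k/j}n,dm)$, being $H$-free is inherited by rescaled progressions of step $d^k$. So for intervals $I$ with $d^k\leq|I|\ll N$,
\begin{equation}\label{F1}
|A\cap I\cap(u+d^k\Z)|\lesssim|A|\Big(\frac{|I|}{d^kN}\Big)^{1-\kappa}.
\end{equation}
Let $q^*$ be the least $d$ with $q\mid d^k$. For $q\leq N$ we have
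\begin{equation}\label{F2}
|A\cap(u+q\Z)|\lesssim|A|(q^*)^{1-\eta}/q\leq|A|q^{-\eta}.
\end{equation}
This follows by summing \eqref{F1} when $(q^*)^k\leq N$, and from the trivial bound $2N/q$ otherwise.

Fix $T$ with $2^T\eta\geq6$, and then $p_0$ large in terms of $H,\eta,T$. In particular, every $p$-adic unit is a value of $H$ on $\Z_p^2$ when $p>p_0$ (see Appendix \ref{apxB}). Positive constants $c,C$ may depend on these choices. They do not depend on the parameter $\epsilon>0$, which is fixed last and is sufficiently small. A quantity is \textit{negligible} if it is $O(N^{C\epsilon-c})$.

\begin{definition}
A class $t+\Delta\Z$ is \textit{admissible} if, for every prime $p\mid\Delta$, all elements of $t+\Delta\Z_p$ are nonzero values of $H$ on $\Z_p^2$. A pair $(B,B')$ of subsets of $A$ is \textit{$\Delta$-admissible} if every prime $p\leq p_0$ divides $\Delta$, the set $B-B'$ lies in one admissible class modulo $\Delta$, and all its elements exceed $N^{1-\epsilon}$.
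\end{definition}

Let $L=\lfloor N^\epsilon\rfloor$. Let $R$ be the product, over $p\leq p_0$, of the least power of $p^k$ exceeding $N^\epsilon$. For $t\in\Z/R\Z$ and $1\leq s\leq L$, the \textit{cell} $(t,s)$ is the set of $x\in A$ with $x\equiv t\pmod R$ and $s-1<xL/N\leq s$.

\subsection{Reduction to two key lemmas}

\begin{lemma}\label{matrix}
There are at most $N^{C\epsilon}$ disjoint sets $B_i\subseteq A$ whose proportions $\beta_i=|B_i|/|A|$ have sum at least $1/2$. Each $B_i$ lies in one cell and in a class $u_i+G_i^k\Z$, where $G_i\leq N^{C\epsilon}$ is coprime to $R$. Moreover, there is a real symmetric matrix $\Gamma$ such that:
\begin{enumerate}[\upshape(a)]
\item $\Gamma\succeq(\beta_i\beta_{i'})_{i,i'}$;
\item $\Gamma_{ii'}\lesssim\beta_i\beta_{i'}d^{k-1+\eta/2}$, where $d$ is the largest divisor of $(G_i,G_{i'})$ with $d^k\mid u_i-u_{i'}$;
\item $\Gamma_{ii'}$ is negligible whenever $(B_i,B_{i'})$ is $R$-admissible.
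\end{enumerate}
\end{lemma}

\begin{lemma}\label{local}
For every prime $p$ there is a probability density $\tau_p(t)\ll_p|t|_p^{1/k-1}$ on $\Z_p$ which vanishes off the nonzero values of $H$ and is invariant under multiplication by $k$th powers of units. Its Fourier coefficients lie in a closed sector $|\arg z|\leq\theta_p$, where
$$\frac\pi{2k}+\sum_p\theta_p\leq\frac\pi2.$$
\end{lemma}

Lemma \ref{matrix} is proved in Sections \ref{lifts} and \ref{phases}, and Lemma \ref{local} in Appendix \ref{apxB}.

\subsection{Proof of Theorem \ref{main2}}
Let $\tau$ be the density, of mean $1$, induced on $\Z/R\Z$ by $\prod_{p\leq p_0}\tau_p$. Define $\psi$, supported on the integers $s\geq0$, by
$$\wh\psi(\alpha)=L^{1-1/k}\big(1-(1-1/L)\e(-\alpha)\big)^{-1/k}.$$
Then $0\leq\psi(s)\ll(L/(s+1))^{1-1/k}$ and $|\arg\wh\psi|\leq\pi/(2k)$. Let $(t_i,s_i)$ be the cell of $B_i$, and put $\Theta_{ii'}=\tau(t_i-t_{i'})\psi(s_i-s_{i'})$. For real $y_i$,
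$$\sum_{i,i'}y_iy_{i'}\Theta_{ii'}=\sum_{q(\xi)\mid R}\int_0^1\Re\Big(\wh\psi(\alpha)\prod_p\wh\tau_p(\xi_p)\Big)\Big|\sum_iy_i\e(\xi t_i+\alpha s_i)\Big|^2d\alpha.$$
The integrand is nonnegative by Lemma \ref{local}. When $y_i=\beta_i$, the range $\xi=0$, $|\alpha|\leq1/(10L)$ contributes $\gg1$. Therefore (a) gives
\begin{equation}\label{big}
\sum_{i,i'}\Gamma_{ii'}\Theta_{ii'}\geq\sum_{i,i'}\beta_i\beta_{i'}\Theta_{ii'}\gg1.
\end{equation}

Consider a term with $\Theta_{ii'}\neq0$. Write $t=t_i-t_{i'}$ and $s=s_i-s_{i'}$. Let $g$ be the largest integer with $g^k\mid(t,R)$, and put $\Lambda=g^kL/(s+1)$, so that $\Theta_{ii'}\ll\Lambda^{1-1/k}$.

If $\Lambda\leq N^{\epsilon/2}$, then $s\geq2$ and $g^k\leq N^{\epsilon/2}$. Hence $t+R\Z_p\subseteq t(1+pk^2\Z_p)$ for each $p\leq p_0$, and $\tau_p$ is a nonzero constant on this set. The pair is then $R$-admissible, so by (c) these terms have negligible total.

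For the other terms fix $i$, $g$, the divisor $d$ of $G_i$ in (b), and a dyadic range for $s+1$. There are $N^{o(1)}$ choices for each $i$. The relevant $B_{i'}$ lie in one class modulo $(gd)^k$ and in an interval of length $O((s+1)N/L)$. By \eqref{F1} and (b), they contribute
$$\lesssim\beta_i(\Lambda d^k)^{\kappa-1}d^{k-1+\eta/2}\Lambda^{1-1/k}\leq\beta_i\Lambda^{-\eta/k}\leq\beta_iN^{-\epsilon\eta/(2k)}.$$
Thus the left side of \eqref{big} tends to $0$, a contradiction. \qed

\section{Preliminaries for Lemma \ref{matrix}}\label{lifts}

\subsection{Large denominators}
For $B\subseteq A$ put $E_B(q)=|A|^{-2}\sum_{q(\xi)=q}|\wh{1_B}(\xi)|^2$. In the spirit of \cite{PSS,BM}, we add frequencies to move energy to larger denominators, until the large sieve applies.

\begin{lemma}\label{energy}
For every $\theta>0$ there is $c>0$ such that $\sum_{N^\theta<q\leq N^{2/3}}E_B(q)/q\ll N^{-c}$ for all $B\subseteq A$.
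\end{lemma}

\begin{proof}
Write $E=E_B$ and $\mathcal{E}(X)=\sum_{X<q\leq2X}E(q)/q$. The large sieve gives $\mathcal{E}(X)\ll(N+X^2)/(X|A|)$, which is $O(N^{-1/12})$ for $N^{1/3}/2\leq X\leq N^{2/3}$. This settles $\theta\geq1/3$. We shall show that for $X<N^{1/3}/2$,
\begin{equation}\label{double}
\mathcal{E}(X)^2\lesssim X^{-\eta/4}+\Big(\sum_{X^{3/2}<r\leq4X^2}E(r)/r\Big)^{1/2}.
\end{equation}
The lemma for $3\theta/2$ then implies the lemma for $\theta$, which suffices.

For $X<q\leq2X$ let $g_q(x)=(q|A|)^{-1}\sum_{y\in B}c_q(x-y)$, where $c_q$ is the Ramanujan sum. Then
$$|A|^{-1}\sum_{x\in B}g_q(x)=\sum_{x\bmod q}g_q(x)^2=E(q)/q.$$
By Cauchy--Schwarz, $\mathcal{E}(X)^2\leq\sum_{q,q'}|A|^{-1}\sum_{x\in B}g_q(x)g_{q'}(x)$. For $x\in B$ and $d\leq2X$, the inequality $|c_q(t)|\leq(q,t)$, the divisor bound and \eqref{F2} give
$$\sum_{q:\,d\mid q}|g_q(x)|\leq\frac1{|A|}\sum_{y\in B}\frac{(d,x-y)}d\sum_{n\leq2X/d}\frac{(n,x-y)}n\lesssim d^{-\eta}.$$
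(The term $y=x$ is at most $2X/(d|A|)$.) Apply this to the sum over $q'$ for each divisor $d>X^{1/4}$ of $q$, and then to the sum over $q$ with $d=1$. The pairs with $(q,q')>X^{1/4}$ thus contribute $\lesssim X^{-\eta/4}$.

For any other pair, $g_qg_{q'}$ has period $l=[q,q']$, and its frequencies have denominators at least $qq'/(q,q')^2>X^{3/2}$. Since $\Z/l\Z$ embeds in $\Z/q\Z\times\Z/q'\Z$, we have $\sum_{x\bmod l}(g_qg_{q'})^2\leq E(q)E(q')/(qq')$. Expanding $g_qg_{q'}$ in characters, the pair contributes at most
$$\Big(\frac{E(q)E(q')}{qq'}\Big)^{1/2}\Big(\frac1l\sum_{r\mid l,\ r>X^{3/2}}E(r)\Big)^{1/2}.$$
Each $l\leq4X^2$ arises from $N^{o(1)}$ pairs, and $\mathcal{E}(X)\lesssim1$ by the case $d=1$ above. Cauchy--Schwarz now yields \eqref{double}.
\end{proof}

The circle method enters only through the next statement, which is proved in Appendix \ref{apxA}.

\begin{proposition}\label{null}
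There is $Q=N^{c_0}$, with $0<c_0\leq1/10$ independent of $\epsilon$, such that every $\Delta$-admissible pair $(B,B')$ with $\Delta\leq Q$ satisfies
$$\sum_{q(\xi)\leq Q,\ (q(\xi),\Delta)=1}\frac{\mu(q(\xi))}{\phi(q(\xi))}\,\wh{1_B}(\xi)\overline{\wh{1_{B'}}(\xi)}\ll N^{-c}|A|^2.$$
\end{proposition}

\subsection{Lifts}
Let $\cP$ be the set of primes in $(p_0,Q]$, and let $\Omega=\prod_{p\in\cP}\F_p$, a cyclic group. In the rest of Sections \ref{lifts} and \ref{phases}, $G$ denotes a product of primes from $\cP$, and $r$ a squarefree such product. A function $F:\Omega\to\R$ has \textit{level $Q$} if $\wh F(\xi)=0$ whenever $q(\xi)>Q$. Put
$$\|F\|_*^2=\sum_\xi|\wh F(\xi)|^2/q(\xi).$$
Let $F^{>X}$ be the part of $F$ with denominators exceeding $X$. Let $\pi_rF$ be the average of $F$ over the coordinates $p\mid r$; this keeps the frequencies with denominator coprime to $r$.

Define $\iota_G:\N\to\Omega$ by letting $\iota_G(x)_p$ be the base $p$ digit of $x$ in position $kv_p(G)$. Thus $\iota_G(x)_p=x\bmod p$ when $p\nmid G$. For $B\subseteq A$ lying in one class modulo $G^k$, the \textit{lift} $F_{B,G}$ is the function of level $Q$ with
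$$\wh{F_{B,G}}(\xi)=\sum_{x\in B}\e(-\xi\iota_G(x))\qquad\text{for }q(\xi)\leq Q.$$

\begin{lemma}\label{lift}
Let $F=F_{B,G}$. Then $\|F\|_*\lesssim|B|+Q$. If $G\leq N^{C\epsilon}$, the following are negligible:
\begin{enumerate}[\upshape(i)]
\item $\|F^{>N^\theta}\|_*/|A|$, for any constant $\theta>0$;
\item $\|\pi_r(F1_u)-\pi_rF_{B_u,G}\|_*/|A|$, where $u$ is a class modulo $r\leq\sqrt Q$ and $B_u=\{x\in B:\iota_G(x)\in u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Parseval's identity, $\|F\|_*^2\leq\sum_{r\leq Q}\#\{(x,y)\in B^2:\iota_G(x)\equiv\iota_G(y)\bmod r\}$. The congruence implies $r\mid x-y$, so the divisor bound proves the first claim.

For (i), split $B$ into at most $G$ sets according to the coordinates of $\iota_G$ at primes dividing $G$. On each set, the components of $\xi$ at those primes contribute only a constant phase. The remaining denominator exceeds $N^\theta/G\geq N^{\theta/2}$, so Lemma \ref{energy} applies with a loss of $G^3$.

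For (ii), note that
\begin{equation}\label{res}
\wh{F1_u}(\xi)=\frac1r\sum_{q(\zeta)\mid r}\e(\zeta u)\wh F(\xi+\zeta).
\end{equation}
So the two functions have the same coefficients for $q(\xi)\leq Q/r$. By Cauchy--Schwarz, their remaining parts have norms at most $\|F^{>\sqrt Q}\|_*$ and $\|F_{B_u,G}^{>\sqrt Q}\|_*$, and (i) applies.
\end{proof}

\subsection{Pattern weights}
Let $U$ be a set of bounded size. For $\x=(x_v)_{v\in U}\in\Omega^U$, write $\x_p\in\F_p^U$ for the tuple of $p$-coordinates. For a partition $\mathcal{J}$ of $U$, let $1_{\mathcal{J}}$ indicate the tuples that are constant on each block. A \textit{pattern weight} is a function on $\F_p^U$ which is $O(1)$, depends only on which entries coincide, and equals $1$ when all entries are distinct. By M\"obius inversion it is a combination of the $1_{\mathcal{J}}$ with bounded coefficients, in which the discrete partition has coefficient $1$.

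\begin{lemma}\label{multi}
Let the $F_v$ have level $Q$, and let $K\geq1$ be a constant. Summing over all choices of one partition for each $p\in\cP$,
$$\sum_{(\mathcal{J}_p)}K^{\#\{p\,:\,\mathcal{J}_p\textnormal{ not discrete}\}}\Big|\sum_{\x\in\Omega^U}\prod_vF_v(x_v)\prod_p1_{\mathcal{J}_p}(\x_p)\Big|\lesssim\prod_v\|F_v\|_*.$$
In particular, $\sum_\x\prod_vF_v(x_v)\prod_pW_p(\x_p)\lesssim\prod_v\|F_v\|_*$ for any pattern weights $W_p$.
\end{lemma}

\begin{proof}
For $J\subseteq U$ with $|J|\geq2$, let $r_J$ be the product of the primes at which $J$ is a block, and let $u_J$ be the common value modulo $r_J$ of the $x_v$ with $v\in J$. For each $v$, the $r_J$ with $J\ni v$ are pairwise coprime, so these data define a class $u_v$ modulo $r_v=\prod_{J\ni v}r_J$. Put $g_v=K^{\omega(r_v)}|\sum_{x\in u_v}F_v(x)|$, and put $g_v=0$ if coprimality fails.

The left side is at most the sum of $\prod_vg_v$ over all variables $(r_J,u_J)$. Each variable occurs in at least two factors. Applying Cauchy--Schwarz to one variable at a time, together with $\|\cdot\|_{\ell^\infty}\leq\|\cdot\|_{\ell^2}$, bounds the sum by $\prod_v\|g_v\|_{\ell^2}$. With $K'=2^{|U|}K^2$, Parseval's identity gives
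$$\|g_v\|_{\ell^2}^2\leq\sum_r\frac{(K')^{\omega(r)}}r\sum_{q(\xi)\mid r}|\wh{F_v}(\xi)|^2\lesssim\|F_v\|_*^2,$$
because $\prod_{p\leq Q}(1+K'/p)\lesssim1$ and $(K')^{\omega(q)}\lesssim1$ for $q\leq Q$.
\end{proof}

\begin{lemma}\label{null2}
Let $B_w\subseteq A$ for $w\in U$. Suppose that $(B_v,B_{v'})$ is $\Delta$-admissible for some $v\neq v'$ and $\Delta\leq N^{C\epsilon}$. If a pattern weight $W$ vanishes whenever the entries at $v$ and $v'$ agree, then
$$|A|^{-|U|}\sum_{\x\in\Omega^U}\prod_wF_{B_w,1}(x_w)\prod_{p\nmid\Delta}W(\x_p)$$
is negligible.
\end{lemma}

\begin{proof}
Let $\nu_p$ be $p/(p-1)$ times the indicator that the entries at $v,v'$ differ. Let $m_p=1+O(1/p)$ be the mean of $W$ on $\F_p^U$. Then $D_p=W-m_p\nu_p$ has mean zero and vanishes when those entries agree. Its coefficient on the discrete partition is $O(1/p)$. Our expression is $\sum_{(r,\Delta)=1}Z_r$, where $Z_r$ uses $D_p$ for $p\mid r$ and $m_p\nu_p$ for $p\nmid r\Delta$.

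Let $X=N^\theta$. If $r>X^{|U|}$, then $Z_r$ becomes zero when every lift is truncated to denominators at most $X$. Indeed, for any choice of frequencies, some $p\mid r$ divides none of the denominators, and $D_p$ has mean zero. Now truncate the lifts one at a time and expand the weights in partitions. Summing the absolute coefficients over $r$ costs only $\prod_p(1+O(1/p))\lesssim1$ and a larger $K$ in Lemma \ref{multi}. So Lemma \ref{lift}(i) shows that $\sum_{r>X^{|U|}}|Z_r|$ is negligible.

For $r\leq X^{|U|}$, fix every $x_w$ modulo $r$. Each vertex other than $v,v'$ contributes the size of a subset of $A$. The factor $\prod_{p\mid r}D_p$ vanishes unless $x_v-x_{v'}$ is a unit modulo $r$, and then the corresponding subsets of $B_v,B_{v'}$ are $r\Delta$-admissible. The nontrivial Fourier coefficients of $\nu_p$ equal $-1/(p-1)$. By Lemma \ref{lift}(ii), the sum over $x_v,x_{v'}$ is therefore the sum in Proposition \ref{null}, up to a negligible multiple of $|A|^2$ and a factor $\prod m_p\lesssim1$. So each of these $X^{O(1)}$ terms is negligible, with exponents independent of $\theta$. Taking $\theta$ to be a small constant completes the proof.
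\end{proof}

\section{The Two Phases: Proof of Lemma \ref{matrix}}\label{phases}

\subsection{A seminorm on the cube}
A \textit{face} of $\{0,1\}^s$ is a subset obtained by fixing some of the coordinates, possibly none or all. Put $w_0=1$ and $w_{i+1}=3^Tw_i^2$. For $s\leq T$ and $J\subseteq\{0,1\}^s$, let $w(J)=w_i$ if $J$ is a face of dimension $i$, let $w(\emptyset)=1$, and let $w(J)=0$ otherwise. Define a pattern weight by
$$W_s(y)=\prod_{a\in\F_p}w(\{v:y_v=a\}),\qquad y\in\F_p^{\{0,1\}^s}.$$
Cutting the cube in any coordinate direction makes $W_s$ a kernel between the two halves. We claim that
\begin{equation}\label{RP}
W_s(y,y')\succeq W_{s-1}(y)W_{s-1}(y')\succeq0.
\end{equation}
For subsets $J,J'$ of the two halves, $w(J\sqcup J')-w(J)w(J')$ vanishes unless both are faces. On faces it equals $w(J)w(J')(3^T1_{J=J'}-1)$. This is positive semidefinite, because a half has $3^{s-1}\leq3^T$ faces. Multiplying over $a$ proves \eqref{RP}.

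Let $V=\{0,1\}^T$, and for real $F$ define
$$\|F\|_{(r)}^{|V|}=\sum_{\x\in\Omega^V}\prod_{v\in V}F(x_v)\prod_{p\nmid r}W_T(\x_p),\qquad\|F\|=\|F\|_{(1)}.$$
By \eqref{RP} we may apply Cauchy--Schwarz in each of the $T$ directions, exactly as for the Gowers norms. This bounds the associated multilinear form by $\prod_v\|F_v\|_{(r)}$, so $\|\cdot\|_{(r)}$ is a seminorm. It depends only on $\pi_rF$. Moreover,
\begin{equation}\label{mono}
|\wh F(0)|\leq\|F\|_{(r)}\leq\|F\|,\qquad\text{and}\qquad\|F\|_{(r)}\lesssim\|\pi_rF\|_*\ \text{ if $\pi_rF$ has level $Q$}.
\end{equation}
The last bound is Lemma \ref{multi}. For the others, let $W^{[s]}$ be the product of $W_s$ over the faces obtained by fixing the last $T-s$ coordinates. Across direction $s$, \eqref{RP} gives $W^{[s]}\succeq W^{[s-1]}\succeq0$ and $W_T\succeq0$. So at any chosen set of primes we may replace $W_T=W^{[T]}$ successively by $W^{[T-1]},\dots,W^{[0]}=1$ without increasing the sum.

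Let $W^\circ$ equal $W_T$ on nonconstant tuples and $0$ on constant ones, and put
$$\cZ(F)=\sum_{\x\in\Omega^V}\prod_vF(x_v)\prod_pW^\circ(\x_p).$$
The only face containing the opposite corners $\mathbf0$ and $\mathbf1$ is $V$ itself. Hence $W^\circ(y)=0$ whenever $y_{\mathbf0}=y_{\mathbf1}$.

\subsection{Phase 1: Selecting the pieces}

\begin{lemma}\label{piece}
Let $B_0\subseteq A$ with $|B_0|\geq|A|/(2RL)$. There are $G\leq N^{C\epsilon}$ and a set $B=B_0\cap(u+G^k\Z)$ such that $|B|\geq N^{-C\epsilon}|A|$ and $\cZ(F_{B,G})\geq|B|^{|V|}/2$.
\end{lemma}

\begin{proof}
Let $X=N^\theta$, where $\theta$ is a small constant. Among all $G\leq X^2$ and all classes modulo $G^k$, maximize $G^{k-1+\eta/2}\|F_{B,G}\|$, and let $F$ be the resulting lift. The maximum is at least $|B_0|$ by \eqref{mono}. On the other hand, Lemma \ref{lift} and \eqref{F1} give
$$\|F\|\lesssim|B|+Q\lesssim|A|G^{-(k-1+\eta)}.$$
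Thus $G\leq N^{C\epsilon}$, and both $\|F\|$ and $|B|$ are at least $N^{-C\epsilon}|A|$. Inclusion--exclusion gives
\begin{equation}\label{IE}
\cZ(F)=\sum_r(-w_T)^{\omega(r)}\sum_{u\bmod r}\|F1_u\|_{(r)}^{|V|}.
\end{equation}

Suppose $1<r\leq X$. The set $B_u$ of Lemma \ref{lift} is the disjoint union of $r^{k-1}$ sets $B'$, each the intersection of $B_0$ with a class modulo $(Gr)^k$. We have $\pi_rF_{B_u,G}=\sum_{B'}\pi_rF_{B',Gr}$ and $Gr\leq X^2$. By \eqref{mono} and maximality,
$$\|F_{B_u,G}\|_{(r)}\leq\sum_{B'}\|F_{B',Gr}\|\leq r^{-\eta/2}\|F\|.$$
For small $\theta$, Lemma \ref{lift}(ii) then gives $\|F1_u\|_{(r)}\leq2r^{-\eta/2}\|F\|$. Since $\eta|V|\geq6$ and $p_0$ is large, these terms of \eqref{IE} have total size at most
$$(2\|F\|)^{|V|}\sum_{r>1}w_T^{\omega(r)}r^{-2}\leq\|F\|^{|V|}/4.$$

For $r>X$, \eqref{mono} and \eqref{res} show that the inner sum of \eqref{IE} is $\lesssim\Sigma_r^{|V|/2}$, where
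$$\Sigma_r=\sum_{u\bmod r}\|\pi_r(F1_u)\|_*^2=\sum_\xi\frac{|\wh F(\xi)|^2}{[q(\xi),r]}.$$
We have $\sum_rw_T^{\omega(r)}\Sigma_r\lesssim\|F\|_*^2\lesssim|A|^2$. Also $\Sigma_r\leq X^{-1/2}\|F\|_*^2+\|F^{>\sqrt X}\|_*^2$, which is a negligible multiple of $|A|^2$. These terms therefore contribute a negligible multiple of $|A|^{|V|}$. The term $r=1$ is $\|F\|^{|V|}$, so $\cZ(F)\geq\|F\|^{|V|}/2\geq|B|^{|V|}/2$.
\end{proof}

In each cell, use Lemma \ref{piece} to remove pieces until fewer than $|A|/(2RL)$ elements remain. This produces $B_i$, $G_i$ and $u_i\in B_i$ as in the first part of Lemma \ref{matrix}. Write $F_i=F_{B_i,G_i}$, and note that $\|F_i\|_*\lesssim|B_i|$.

\subsection{Phase 2: Exchanging partners}
For $z,z'\in\F_p^2$ let
$$K(z,z')=\frac{W_2(z,z')}{W_1(z)W_1(z')}.$$
By \eqref{RP}, $K\succeq1$, where $1$ is the constant kernel. When all four entries agree, $K=3^T$. Let $K^\circ$ be $0$ in that case and equal to $K$ otherwise. Then $K^\circ$ is a pattern weight. It vanishes if the first entry of $z$ equals the second entry of $z'$, since these lie at opposite corners of the square.

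Consider pairs $(i,\x)$ with $\x\in\Omega^V$ such that $x_{\mathbf0}$ and $x_{\mathbf1}$ differ at every prime. Give them the real weights
$$\Psi(i,\x)=\frac{\beta_i}{\cZ(F_i)}\prod_vF_i(x_v)\prod_pW^\circ(\x_p),$$
so that $\sum_\x\Psi(i,\x)=\beta_i$.

Fix $p\in\cP$, and attach to $(i,\x)$ an element $z_l\in\F_p^2$ for each $0\leq l\leq v_p(G_i)$. If $l<v_p(G_i)$, both entries are the digit of $u_i$ in position $kl$. If $l=v_p(G_i)$, the entries are the $p$-coordinates of $x_{\mathbf0}$ and $x_{\mathbf1}$. For two pairs $(i,\x)$ and $(i',\x')$, let $I_l$ indicate that $p^l\mid(G_i,G_{i'})$ and $p^{kl}\mid u_i-u_{i'}$. Define
$$K_p=\sum_{l\geq0}(3^Tp^{k-1})^l\,I_l\,K^\circ(z_l,z_l'),\qquad\Gamma_{ii'}=\sum_{\x,\x'}\Psi(i,\x)\Psi(i',\x')\prod_pK_p.$$

\noindent\textit{Proof of (a).} We have $I_lK^\circ=I_lK-3^TI_l'$, where $I_l'$ indicates that $p^{l+1}\mid(G_i,G_{i'})$ and $p^{kl+1}\mid u_i-u_{i'}$. A class modulo $p^{kl+1}$ splits into $p^{k-1}$ classes modulo $p^{k(l+1)}$, so $I_l'\preceq p^{k-1}I_{l+1}$ by Cauchy--Schwarz. Hence
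$$I_lK^\circ\succeq I_l-3^Tp^{k-1}I_{l+1}.$$
The sum defining $K_p$ now telescopes to give $K_p\succeq I_0=1$. Therefore $\prod_pK_p\succeq1$, which proves (a).

\noindent\textit{Proof of (b).} With $d$ as in (b), $I_l=0$ for $l>v_p(d)$, and $K^\circ(z_l,z_l')=0$ for $l<v_p(d)$. So only $l=v_p(d)$ contributes to $K_p$. The scalar factors have product at most $d^{k-1+\eta/2}$, since $p_0^{\eta/2}\geq3^T$.

Let $r$ be the product of the primes dividing $G_iG_{i'}$. At these primes $z_l$ and $z_l'$ may involve fixed digits. Record them by two extra vertices, each carrying the uniform probability measure on a suitable class modulo $r$. These measures have level $Q$ and $\|\cdot\|_*\lesssim1$. All remaining factors are now pattern weights on $2|V|+2$ vertices. Lemma \ref{multi} and the bound $\|F_i\|_*^{|V|}\lesssim\cZ(F_i)$ give (b).

\noindent\textit{Proof of (c).} Fix all $2|V|$ points modulo $r$. There are at most $N^{C\epsilon}$ choices. The weights at $p\mid r$ and the normalizations together contribute at most $N^{C\epsilon}|A|^{-2|V|}$. By Lemmas \ref{lift}(ii) and \ref{multi}, we may replace each restricted lift by the lift of the corresponding subset of $B_i$ or $B_{i'}$, with negligible error. Since $\pi_rF_{B,G_i}=\pi_rF_{B,1}$, and likewise for $G_{i'}$, these lifts may be taken with $G=1$.

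Let $B,B'$ be the subsets at the vertices $x_{\mathbf0}$ and $x'_{\mathbf1}$, and suppose that the weights at $p\mid r$ are nonzero. For $p\mid r$ and $l=v_p(d)$, the elements of $B$ and $B'$ agree modulo $p^{kl}$. Their digits in position $kl$ are the first entry of $z_l$ and the second entry of $z_l'$, which differ. So $B-B'$ lies in one class modulo $p^{kl+1}$, contained in $p^{kl}\Z_p^\times$. This set consists of values of $H$, so $(B,B')$ is $Rrd^k$-admissible.

At every $p\nmid r$ the weight is $W^\circ(\x_p)W^\circ(\x_p')K^\circ(z_0,z_0')$. This pattern weight vanishes when $x_{\mathbf0}$ and $x_{\mathbf1}'$ agree at $p$. Lemma \ref{null2} now proves (c). \qed

\appendix

\section{Exponential Sum Estimates: Proof of Proposition \ref{null}}\label{apxA}

\subsection{Complete sums}
Let $\lambda_p$ be the probability density on $\Z_p$ proportional to $|n|_p^{j/2-1}$. It is at most $2$. It gives $p^l\Z_p$ mass $p^{-lj/2}$, and gives every class modulo $p^l$ at least this mass. For $j=2$ it is constant.

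Put $\lambda=\prod_p\lambda_p$ and $\gamma(\xi)=\int\e(-\xi n^j)\,d\lambda(n)$. Let $\sigma=\prod_p\sigma_p$ be the law of $H(n,m)$ when $n$ has law $\lambda$ and $m$ is independent and uniform. Thus $\wh\sigma(\xi)=\gamma(\xi)S_k(b\xi)$.

For $q(\xi)=p^v$, split the integrals by valuation and apply \eqref{units}. This gives $\gamma(\xi)\ll p^{-v/2}$ and $S_k(b\xi)\ll p^{-\lceil v/k\rceil}$, except that the latter bound is larger by $p^{1/2}$ when $v\equiv1\pmod k$. Define a multiplicative function $s$ by
$$s(p)=p^{-1},\qquad s(p^v)=p^{-\lceil v/k\rceil-\max(1,(v-1)/2)}\quad(v\geq2).$$
Then $\wh\sigma(\xi)\lesssim s(q)\leq q^{-1/2}$ and $\gamma(\xi)\lesssim q^{-1/2}$ for $q=q(\xi)\leq N$. For every constant $\theta>0$ and all $B\subseteq A$,
\begin{equation}\label{tail}
\sum_{N^\theta<q\leq N^{1/2}}s(q)E_B(q)\ll N^{-c}.
\end{equation}
To prove this, write $q=q_1q_2$ with $q_1$ squarefree, $q_2$ powerful and $(q_1,q_2)=1$. Since $s(q)\leq q_2/q$, Lemma \ref{energy} handles $q_2\leq N^{c'}$ for a small constant $c'$. For any $q_2$, Parseval's identity, the divisor bound and \eqref{F2} give
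$$\sum_{q_1\leq N^{1/2}/q_2}\frac{E_B(q_1q_2)}{q_1}\leq\frac{q_2}{|A|^2}\sum_{q_1\leq N^{1/2}/q_2}\#\{(x,y)\in B^2:q_1q_2\mid x-y\}\lesssim(q_2^*)^{1-\eta}.$$
The series $\sum_{q_2}s(q_2)(q_2^*)^{1-\eta}q_2^{\eta/(2k)}$ has Euler factors $1+O(p^{-1-\eta/2})$, so it converges. This handles $q_2>N^{c'}$.

\subsection{The circle method}
Let $M=\lfloor N^{(1-\eta/2)/k}\rfloor$. If $j=2$, put $Y=N^{1/2}$. If $j\geq3$, put $P=N^{1/(4j)}$ and $Y=P^{2^{-j-2}}$, and require $k_0\geq j^22^{j+4}$, so that $M\leq Y^{1/j}$. Let $\lambda_Y(n)=\sum_{q(\zeta)\leq Y}\wh\lambda(\zeta)\e(\zeta n)$, which equals $1$ if $j=2$. Define
$$f(\alpha)=\sum_{n^j\leq N}jn^{j-1}\lambda_Y(n)\e(-\alpha n^j),\qquad g(\alpha)=\frac1M\sum_{m\leq M}\e(-\alpha bm^k),\qquad v(\beta)=\sum_{t\leq N}\e(-\beta t).$$
We claim that, for all $\alpha$,
\begin{equation}\label{approx}
f(\alpha)g(\alpha)-\sum_{q(\xi')\leq Y}\wh\sigma(\xi')v(\alpha-\xi')g(\alpha-\xi')\lesssim N/M.
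\end{equation}
Write $\alpha=\xi+\beta$ with $q=q(\xi)\leq2Y$ and $|\beta|\leq1/(2qY)$, and let $Z=q(1+N|\beta|)$.

The frequencies $\xi'\neq\xi$ in the sum with $q(\xi')\asymp X$ are $\gg X^{-2}$ apart, and each is at distance at least $1/(4Yq(\xi'))$ from $\alpha$. They contribute $\lesssim X^{-1/2}(XY+X^2)\ll Y^{3/2}\leq N/M$. If $q>Y$, inserting the term $\xi'=\xi$ costs $\lesssim NY^{-1/2}\leq N/M$.

Next, \eqref{vau} gives $g(\alpha)-S_k(b\xi)g(\beta)\lesssim Z^{1/2}/M$, while $\gamma(\xi)v(\beta)\lesssim NZ^{-1/2}$. Since $|g|\leq1$, it remains to prove
\begin{equation}\label{fapprox}
f(\alpha)-\gamma(\xi)v(\beta)\lesssim N/M.
\end{equation}
For $j=2$ we have $Z\ll N^{1/2}$. By \eqref{vau} and partial summation, the left side is $\lesssim N^{1/2}Z^{1/2}\ll N^{3/4}$, which suffices because $k\geq4$.

For $j\geq3$, note that $\wh\lambda(\zeta)\lesssim1/q(\zeta)$, since each $\lambda_p$ is bounded and invariant under units. Write $\alpha=\xi_1+\beta_1$ with $q_1=q(\xi_1)\leq N/P$ and $|\beta_1|\leq P/(q_1N)$. If $q_1>P$, then \eqref{weyl} gives $f(\alpha)\lesssim N/Y^3$. If $q_1\leq P$, splitting into classes modulo $q_1q(\zeta)$ gives
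$$f(\alpha)-\gamma_Y(\xi_1)v(\beta_1)\lesssim Y^2PN^{1-1/j}\leq N/Y,$$
where $\gamma_Y(\xi_1)$ is the mean of $\lambda_Y(n)\e(-\xi_1n^j)$. Only $\zeta$ with $q(\zeta)\mid q_1$ contribute to this mean. It therefore equals $\gamma(\xi_1)$ if $q_1\leq Y$, and is always $\lesssim q_1^{-1/j}$ by Hua's bound.

If $q_1\leq Y$, then $\xi_1=\xi$ and \eqref{fapprox} follows. If $q_1>Y$, then $f(\alpha)\lesssim NY^{-1/j}$. The same bound holds for $\gamma(\xi)v(\beta)$, because either $\xi=\xi_1$ or $|\beta|\geq P/(4YN)$. This proves \eqref{fapprox}, and hence \eqref{approx}.

\subsection{Changing the local densities}
Let $(B,B')$ be $\Delta$-admissible, with $B-B'\subseteq t+\Delta\Z$. Put
$$\Pi(\xi)=|A|^{-2}\sum_{x\in B,\,y\in B'}\e(\xi(x-y)).$$
The function with Fourier transform $fg$ vanishes on $B-B'$, since $A$ is $H$-free. The function with transform $vg$ equals $1$ there, since $bM^k<N^{1-\epsilon}$. By Parseval's identity and \eqref{approx}, for every $\zeta$,
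$$\sum_{q(\xi)\leq Y}\wh\sigma(\xi)\Pi(\xi+\zeta)\lesssim\frac N{M|A|}\lesssim N^{-\eta/(2k)}.$$
Suppose that $q(\zeta)\mid\Delta'$ and $\Delta'\leq Y^{1/4}$. Changing the range of summation to $q(\xi+\zeta)\leq\sqrt Y$ only removes terms with $q(\xi)>Y^{1/4}$. After splitting $B$ and $B'$ into classes modulo $\Delta'$, \eqref{tail} bounds these terms by $O((\Delta')^2N^{-c})$. So for any function $\varpi$ of period $\Delta'$, expansion in characters gives
\begin{equation}\label{twist}
\sum_{q(\xi)\leq\sqrt Y}\wh{\varpi\sigma}(\xi)\Pi(\xi)\ll\|\varpi\|_\infty(\Delta')^3N^{-c}.
\end{equation}

The measure $\sigma_p$ is invariant under $k$th powers of units. If $y\neq0$ is a value of $H$ on $\Z_p^2$ and $w=v_p(pk^2y)$, then $\sigma_p$ therefore has constant density on $y+p^w\Z_p$. Fixing $n$ and $m$ modulo $p^w$ shows that this density is at least $p^{-wj/2}$.

Let $\nu_p$ be the uniform probability measure on $\Z_p^\times$. It follows that, for squarefree $r$ coprime to $\Delta$, there is $\varpi_r\ll(r\Delta)^C$ of period $k^2r\Delta$ with
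$$\varpi_r\sigma=\prod_{p\mid\Delta}1_{t+\Delta\Z_p}\prod_{p\mid r}(\nu_p-\sigma_p)\prod_{p\nmid r\Delta}\sigma_p.$$
Sum \eqref{twist} over these $r\leq Q$. If $c_0$ is small and $\Delta\leq Q$, the total is $O(N^{-c})$.

The Fourier transform of $\sum_r\varpi_r\sigma$ is supported on frequencies $\zeta+\xi$ with $q(\zeta)\mid\Delta$ and $q=q(\xi)$ coprime to $\Delta$. There it equals $\Delta^{-1}\e(-\zeta t)\mathfrak{c}(\xi)$, where
$$\mathfrak{c}(\xi)=\sum_{r\mid q,\ r\leq Q}\mu(r)^2\prod_{p\mid r}(\wh\nu_p-\wh\sigma_p)(\xi_p)\prod_{p\nmid r}\wh\sigma_p(\xi_p).$$
We have $\mathfrak{c}(\xi)\lesssim s(q)$, and $\mathfrak{c}(\xi)=\mu(q)/\phi(q)$ when $q\leq Q$. Also $\Pi(\zeta+\xi)=\e(\zeta t)\Pi(\xi)$. The terms with $q>Q$ thus total $O(N^{-c})$ by \eqref{tail}. For $q\leq Q$, all $\Delta$ values of $\zeta$ occur, since $Q^2\leq\sqrt Y$. These terms give the sum in Proposition \ref{null}, divided by $|A|^2$. \qed

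\section{Local Estimates: Proof of Lemma \ref{local}}\label{apxB}

Call $p$ \textit{good} if every unit of $\Z_p$ is a value of $H$. For good $p$, let $\tau_p$ give mass $(1-1/p)p^{-l}$ uniformly to $p^{kl}\Z_p^\times$ for each $l\geq0$. At denominator $p^{kl+v}$, its Fourier transform is $0$ if $v=1$ and $p^{-l-1}$ if $2\leq v\leq k$. So $\theta_p=0$.

For any other $p$, put $\rho=p^{-j/k}$, and give mass $(1-\rho)\rho^l$ uniformly to $p^{jl}(\Z_p^\times)^j$. These are values of $H$ on $\Z_p^2$ with $m=0$, and
\begin{equation}\label{tauhat}
\wh\tau_p(\xi)=\sum_{l\geq0}(1-\rho)\rho^lU_j(p^{jl}\xi).
\end{equation}
In both cases the required size, support and invariance are clear. Only the bound for $\sum\theta_p$ remains. Write $g=(k,p-1)$.

\subsection{The setting of Theorem \ref{main2}(ii)}
For $p\nmid jbt$, Jacobi sums show that $x^j+by^k=t$ has at least $p-(j-1)(g-1)\sqrt p-g$ solutions in $\F_p$ with $x\neq0$. By Hensel's lemma, $p$ is good unless $p\mid jb$ or $p\leq j^2g^2$.

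For those primes, $1-\rho\leq j(\log p)/k$ is small. By \eqref{units}, the sum \eqref{tauhat} is a positive multiple of $1+O_j((1-\rho)p^{-1/2})$. Writing $p=1+gs$, we get
$$\sum_p\theta_p\ll_{j,b}\frac{\log k}k\sum_{g\mid k}\sum_{s\leq j^2g}(gs)^{-1/2}\ll_j k^{-1/2}.$$
This suffices when $k$ is large.

\subsection{The setting of Theorem \ref{main2}(i)}
Now $H=n^2+m^k$. For odd $p$ and $\xi\neq0$, the sum \eqref{tauhat} is a positive multiple of
$$\rho p-1\pm(1-\rho)\sqrt{(-1)^{(p-1)/2}p}.$$
If $p\equiv1\pmod4$, this is nonnegative because $\rho\geq p^{-1/2}$, so $\theta_p=0$. If $p\equiv3\pmod4$, then
$$\theta_p\leq f(p,k):=\frac{(p^{2/k}-1)\sqrt p}{p-p^{2/k}}.$$

In the latter case $g\equiv2\pmod4$ and $p=1+gs$ with $s$ odd. For $t\neq0$, the equation $x^2+y^k=t$ has at least $p-1-(g-2)\sqrt p$ solutions modulo $p$, since one of the $g-1$ Jacobi sums has modulus $1$. Any solution makes every lift of $t$ a $p$-adic value: either $x\neq0$, or $t$ is a square. The count is positive if $g=2$ or $s\geq g-3$. So $p$ is good unless $g\geq6$ and $s\leq g-5$.

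The function $f(p,k)$ is convex in $1/k$ and vanishes at $1/k=0$. Hence $kf(p,k)\leq gf(p,g)$, and
$$k\sum_{p>2}\theta_p\leq\sum_{\substack{g\mid k,\ g\geq6\\g\equiv2\ (4)}}a(g),\qquad a(g)=g\sum_{\substack{p=1+gs\\s\leq g-5\text{ odd}}}f(p,g).$$
Directly, $a(6)=6f(7,6)<2.9$ and $a(10)=10f(11,10)+10f(31,10)<4.1$. For $g\geq14$ we have $p^{2/g}\leq g^{4/g}<2.13$. This gives $p^{2/g}-1\leq6(\log g)/g$ and $\sqrt p/(p-p^{2/g})\leq(1+2/g)(gs)^{-1/2}$. The sum of $s^{-1/2}$ over odd $s\leq g-5$ is at most $\sqrt{g-4}$, so
$$a(g)\leq6(1+2/g)\sqrt{1-4/g}\,\log g\leq6\log g.$$

For $p=2$, $U_2(\xi)$ equals $\e(-\xi)$ if $q(\xi)\mid8$, and $0$ otherwise. So \eqref{tauhat} is a positive multiple of $1$, of $\rho\pm i(1-\rho)$, or of $\rho(2\rho-1)+(1-\rho)\zeta$, where $\zeta$ is a primitive eighth root of unity.

If $k=4$, then $\rho(2\rho-1)=1-\rho$ and $\theta_2=3\pi/8$. All other $\theta_p$ vanish, and the lemma holds with equality.

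If $k\geq6$, then $\theta_2\leq\arcsin(z(z-1)/(2-z))$ with $z=4^{1/k}$. This is also convex in $1/k$, and evaluation at $k=6$ gives $k\theta_2+\pi/2<4.4$. It remains to check that
$$4.4+\sum_ga(g)\leq\pi k/2.$$
For $k=8,16$ the sum is empty. The left side is at most $7.3$ for $k=6,12,24$, at most $8.5$ for $k=10,20$, and at most $20.3$, $24.7$, $23$ for $k=14,18,22$ respectively. Each bound is less than $\pi k/2$.

Finally let $k\geq26$. Every $g$ in the sum equals $k'/i$ with $i$ odd, where $k'\leq k$ is twice the odd part of $k$. By convexity,
$$\sum_{g\geq14}a(g)\leq6\sum_{\substack{i\leq k/14\\i\text{ odd}}}\log\frac ki\leq3\int_0^{k/14+1}\log\frac kx\,dx\leq0.78k+8.$$
The left side is thus at most $0.78k+19.4<\pi k/2$. \qed

\end{document}
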